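\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\newcommand{\Mmn}{M_{m,n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title[Torus orbits of symplectic leaves]{Torus orbits of symplectic
leaves in the matrix affine Poisson space: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Goodearl and Yakimov showed that the torus orbits of symplectic
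leaves of the standard Poisson structure on $\Mmn(\mathbb C)$ are
pullbacks of Bruhat cells of $GL_{m+n}(\mathbb C)$, that they are smooth,
irreducible and isomorphic to intersections of dual Schubert cells, and
that their closures are governed by the Bruhat order. The whole theorem
is derived here from two identities between $2\times2$ block matrices.
The first exhibits each pullback as a direct factor of an open subset of
a Bruhat cell. The second shows that its tangent spaces are spanned by
the Hamiltonian and torus directions. No Poisson group theory and no
result on intersections of Schubert cells is used.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{para}
The space $\Mmn$ of complex $m\times n$ matrices carries the standard
Poisson bracket
\begin{equation}\label{bracket}
\{x_{ij},x_{kl}\}=\bigl(\sign(k-i)+\sign(l-j)\bigr)\,x_{il}x_{kj}.
\end{equation}
(Conventions differ by a nonzero constant factor, which does not affect
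the symplectic leaves.) Let $T$ be the torus of pairs $(s,t)$ of
invertible diagonal matrices of sizes $m$ and $n$, acting by
$(s,t).x=sxt^{-1}$. Since $x_{il}x_{kj}$ and $x_{ij}x_{kl}$ have the same
weight, $T$ preserves the bracket and so permutes the symplectic leaves.
The sets $T.\cL=\bigcup_{\tau\in T}\tau.\cL$, for $\cL$ a leaf, therefore
partition $\Mmn$. They are called the \emph{$T$-orbits of symplectic
leaves}. Their description is the main theorem of Brown, Goodearl and
Yakimov \cite[Theorem~A]{BGY}, and the purpose of this paper is to give a
short elementary proof of it.
\end{para}

\begin{para}\label{earlier}
The proof in \cite{BGY} identifies $\Mmn$ with an open Poisson subvariety
of a Grassmannian. It computes a Drinfeld Lagrangian subalgebra, applies
the theory of leaves of Poisson homogeneous spaces, and classifies a
family of double cosets in $GL_{m+n}\times GL_{m+n}$. Nonemptiness and
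irreducibility come from a theorem of Deodhar \cite{Deo}, and the
closures from a dimension estimate.

Goodearl and Yakimov \cite{GY} extended the result to all flag varieties
$G/P$, with two proofs. One follows the route above. The other lifts
Schubert cells to Poisson--Dirac submanifolds of the quotient of $G$ by a
maximal torus, whose leaves must be known first. Evens and Lu \cite{EL}
and Lu and Mouquin \cite{LM} treat flag varieties within general theories
of Lagrangian subalgebras and of quasitriangular $r$-matrices. Hua and
Polishchuk \cite{HP} reprove the Grassmannian case using moduli of
complexes of vector bundles on a cycle of rational curves. These works
cover more than $\Mmn$. Each rests on a substantial theory, and reaches
$\Mmn$ only after \eqref{bracket} has been identified with the bracket on
a Schubert cell.
\end{para}

\begin{para}
To state the theorem, put $N=m+n$ and $G=GL_N(\mathbb C)$. Let $B^+$ and
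$B^-$ be the upper and lower triangular subgroups of $G$. We regard $S_N$
as the group of permutation matrices, with Bruhat order $\le$. Let $J_k$
be the antidiagonal $k\times k$ permutation matrix (written $w_\circ^k$
in \cite{BGY}). For $x\in\Mmn$ and $w\in S_N$, set
\[
\Omega(x)=\mat{J_n}{0}{x}{J_m},\qquad v=\Omega(0)\in S_N,\qquad
\cP_w=\{x\in\Mmn\mid \Omega(x)\in B^+wB^+\}.
\]
The following statement combines Theorems \ref{geometry} and \ref{leaves}
below.
\end{para}

\begin{theoremA}[Brown--Goodearl--Yakimov]\

{\rm(a)} The $T$-orbits of symplectic leaves in $\Mmn$ are finite in
number, and each is a smooth irreducible locally closed subvariety.

{\rm(b)} They are exactly the sets $\cP_w$ with $w\in S_N$ and $w\ge v$,
and these sets are distinct.

{\rm(c)} The Zariski closure of $\cP_w$ is $\bigsqcup_{v\le z\le w}\cP_z$.

{\rm(d)} The variety $\cP_w$ is isomorphic to the intersection
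$B^-.vB^+\cap B^+.wB^+$ of dual Schubert cells in $G/B^+$.
\end{theoremA}

\begin{para}
We work directly with $\Omega$. This approach was set aside in
\cite[\S3.10]{BGY}, because $\Omega$ is neither Poisson nor
$T$-equivariant. Neither property is needed if one only compares tangent
spaces, and $G$ will carry no Poisson structure here.

Section 1 reduces the identification of the orbits to such a comparison
and writes down the Hamiltonian vector fields. In Section 2, identity
\eqref{first} shows that $\cP_w$ is a direct factor of an open subset of
$B^+wB^+$. This gives all the algebro-geometric assertions, and replaces
both Deodhar's theorem and the dimension estimate. In Section 3, identity
\eqref{second} computes the tangent spaces of $\cP_w$. This replaces the
Grassmannian, the Poisson group theory and the double coset
classification. The only results we quote are the textbook facts stated
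in \S\S\ref{poissonfacts} and \ref{bruhatfacts}.
\end{para}

\begin{para}
Several ingredients have earlier sources. Lemma \ref{factor} is an
explicit case of the product decomposition of Kazhdan and Lusztig
\cite[Lemma~A.4]{KL}, which Knutson, Woo and Yong \cite{KWY} applied to
Richardson varieties. The properties that we read off from it are known
for all intersections of dual Schubert cells \cite{Deo,Ric}. Lemma
\ref{criterion} is a standard argument; its two halves appear in
\cite[\S1.1 and the proof of Theorem~1.10]{BGY}. The formula in Lemma
\ref{hamiltonian} has the shape of the dressing vector fields of
Semenov-Tian-Shansky \cite{STS}. The closest precedent for our method is
the work of Shapiro \cite[\S2.2]{Sha}, who finds the leaves of the
rational $r$-matrix bracket on monic matrix polynomials by matching such
vector fields with tangent vectors to double cosets. What we add is the
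computation in Proposition \ref{tangent}, and the observation that it
yields all of Theorem A when combined with Lemma \ref{factor}.
\end{para}

\begin{para}
All varieties are complex and reduced, and overbars denote Zariski
closures. Tangent spaces to subvarieties of a matrix space are viewed as
subspaces of that matrix space. We write $J$ for $J_m$ or $J_n$, the size
being forced by the context. Note that $J^2=I$, and that conjugation by
$J$ interchanges upper and lower triangular matrices.
\end{para}

\section{Symplectic leaves and their tangent spaces}

This section gives a test for recognizing $T$-orbits of leaves, and
computes the tangent spaces that enter it. The topology used here is the
classical one.

\begin{para}\label{poissonfacts}
\textbf{Symplectic leaves.}
A holomorphic function $f$ on an open subset of $\Mmn$ has a Hamiltonian
vector field $X_f=\{f,\cdot\}$. The leaf $\cL_x$ through $x$ consists of
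the points that can be reached from $x$ along finitely many integral
curves of such fields. Each leaf is an immersed complex submanifold, and
$T_x\cL_x$ is the space of all vectors $X_f(x)$; see \cite[\S1.3]{LPV}.
We shall also use that an irreducible complex variety is connected
\cite[Corollary~4.16]{Mum}.

The tangent space at $x$ to the orbit $T.x$ is
\[
\ft.x=\{dx-xe\mid d\in M_{m,m}\text{ and }e\in M_{n,n}\text{ diagonal}\}.
\]
\end{para}

\begin{lemma}\label{criterion}
Suppose that $\Mmn$ is partitioned into nonempty, connected, $T$-stable,
locally closed complex submanifolds $P$, each satisfying
\begin{equation}\label{span}
T_xP=T_x\cL_x+\ft.x\qquad\text{for all }x\in P.
\end{equation}
Then these submanifolds are the $T$-orbits of symplectic leaves.
\end{lemma}

\begin{proof}
Let $c$ be an integral curve of some $X_f$, defined on a disc. By
\eqref{span}, $X_f$ is tangent to every part $P$. Local existence of
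integral curves in $P$, and their uniqueness in $\Mmn$, show that
$c^{-1}(P)$ is open. These open sets partition the disc, so $c$ stays in
one part. Hence every leaf lies in one part, and each $P$ is a disjoint
union of $T$-orbits of leaves.

Let $\cL\subseteq P$ be a leaf. By \eqref{span}, the action map
$T\times\cL\to P$ is a submersion at each point $(1,x)$. Its image
$T.\cL$ thus contains a neighbourhood of $\cL$ in $P$ and, being
$T$-stable, is open in $P$. Since $P$ is connected, it consists of a
single $T$-orbit of leaves.
\end{proof}

For a square matrix $c$, let $c_+$ be the strictly upper triangular part
of $c$ plus half of its diagonal part. Thus
$2(c_+)_{rs}=(1+\sign(s-r))\,c_{rs}$.

\begin{lemma}\label{hamiltonian}
For every $x\in\Mmn$,
\[
T_x\cL_x=\{(xa)_+\,x-x\,(ax)_+\mid a\in M_{n,m}\}.
\]
\end{lemma}

\begin{proof}
Given $f$, put $a_{ji}=(\partial f/\partial x_{ij})(x)$. Every
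$a\in M_{n,m}$ arises in this way, from a linear $f$. By \eqref{bracket},
the $(k,l)$ entry of $X_f(x)$ is
\[
\sum_{i,j}\Bigl[\bigl(1+\sign(l-j)\bigr)-\bigl(1+\sign(i-k)\bigr)\Bigr]
x_{kj}a_{ji}x_{il}
=2\bigl(x\,(ax)_+-(xa)_+\,x\bigr)_{kl}.\qedhere
\]
\end{proof}

\section{Pullbacks of Bruhat cells}

We now show that the sets $\cP_w$ inherit their geometry from the Bruhat
cells of $G$. The topology in this section is the Zariski topology.

\begin{para}\label{bruhatfacts}
\textbf{Bruhat cells.}
Write $C_w=B^+wB^+$, and let $U^\pm\subseteq B^\pm$ be the unitriangular
subgroups. We use three standard facts; see \cite[\S\S1.8, 6.7]{Bor} and
\cite[\S\S8.3, 8.5]{Spr}.
\begin{enumerate}
\item[(B1)] $G=\bigsqcup_{w\in S_N}C_w$, and
$\overline{C_w}=\bigsqcup_{z\le w}C_z$.
\item[(B2)] As an orbit of the connected group $B^+\times B^+$, the cell
$C_w$ is smooth, irreducible and locally closed. Its tangent space at $g$
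is $\{pg-gq\mid p,q\in M_{N,N}\text{ upper triangular}\}$.
\item[(B3)] The product map $U^-\times B^+\to G$ and the map
$U^-\to G/B^+$, $u\mapsto uB^+$, are open embeddings.
\end{enumerate}
In particular, the sets $\cP_w=\Omega^{-1}(C_w)$ are locally closed and
pairwise disjoint, and they cover $\Mmn$. They are $T$-stable, because
\[
\Omega(sxt^{-1})=\diag(JtJ,\,s)\;\Omega(x)\;\diag(t^{-1},\,Js^{-1}J)
\]
and both outer factors are diagonal. Let $H\subseteq U^+$ be the group of
block diagonal matrices $h=\diag(h_1,h_2)$, with $h_1$ and $h_2$ upper
unitriangular of sizes $n$ and $m$.
\end{para}

\begin{lemma}\label{factor}
The map $(h,x)\mapsto h\,\Omega(x)$ is an isomorphism
$H\times\Mmn\to vU^-$. Consequently,
\[
\Phi:H\times\Mmn\times B^+\to G,\qquad \Phi(h,x,b)=h\,\Omega(x)\,b,
\]
is an open embedding. Moreover, $\Phi^{-1}(C_w)=H\times\cP_w\times B^+$
for all $w\in S_N$.
\end{lemma}

\begin{proof}
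We have
\begin{equation}\label{first}
\mat{h_1}{0}{0}{h_2}\mat{J}{0}{x}{J}=v\mat{Jh_1J}{0}{Jh_2x}{Jh_2J}.
\end{equation}
The last matrix lies in $U^-$. It equals a given element
$\left[\begin{smallmatrix}u_1&0\\c&u_2\end{smallmatrix}\right]$ of $U^-$
exactly when $h_i=Ju_iJ$ and $x=Ju_2^{-1}c$, and these formulas define
the inverse morphism. The second assertion follows by (B3). The third
holds because $H\subseteq B^+$.
\end{proof}

\begin{theorem}\label{geometry}
Let $w\in S_N$.

{\rm(a)} $\overline{\cP_w}=\bigsqcup_{z\le w}\cP_z$.

{\rm(b)} $\cP_w$ is nonempty if and only if $w\ge v$.

{\rm(c)} If $w\ge v$, then $\cP_w$ is smooth and irreducible, and for
$x\in\cP_w$,
\begin{equation}\label{pullback}
T_x\cP_w=\Bigl\{y\in\Mmn\Bigm|\mat{0}{0}{y}{0}\in T_{\Omega(x)}C_w\Bigr\}.
\end{equation}

{\rm(d)} The map $x\mapsto\Omega(x)B^+$ is an isomorphism of $\cP_w$ onto
$B^-.vB^+\cap B^+.wB^+$.
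\end{theorem}

\begin{proof}
(a) Taking preimages under an open embedding commutes with taking
closures. So Lemma \ref{factor} and (B1) give
\[
H\times\overline{\cP_w}\times B^+=\Phi^{-1}\bigl(\overline{C_w}\bigr)
=H\times\Bigl(\bigsqcup_{z\le w}\cP_z\Bigr)\times B^+.
\]

(b) Since $0\in\cP_v$, part (a) shows that $w\ge v$ if and only if
$0\in\overline{\cP_w}$. The set $\cP_w$ is $T$-stable, hence stable under
multiplication by nonzero scalars. So its closure contains $0$ if and
only if it is nonempty.

(c) The map $\Phi$ identifies $H\times\cP_w\times B^+$ with a nonempty
open subset of $C_w$. By (B2) this product is smooth and irreducible, and
therefore so is its factor $\cP_w$. A matrix $y$ lies in $T_x\cP_w$
exactly when $(0,y,0)$ is tangent to the product at $(1,x,1)$. The
differential of $\Phi$ sends this vector to
$\left[\begin{smallmatrix}0&0\\y&0\end{smallmatrix}\right]$, which gives
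\eqref{pullback}.

(d) By Lemma \ref{factor} and (B3), the map $(h,x)\mapsto h\,\Omega(x)B^+$
is an open embedding of $H\times\Mmn$ in $G/B^+$. Setting $h=1$, we see
that $x\mapsto\Omega(x)B^+$ is an isomorphism of $\Mmn$ onto a locally
closed subvariety. The elements of $B^-$ are the products
$b=\left[\begin{smallmatrix}I&0\\c&I\end{smallmatrix}\right]b_0$ with
$c\in\Mmn$ and $b_0\in B^-$ block diagonal. Since $v^{-1}b_0v\in B^+$, we
have $bvB^+=\Omega(cJ)B^+$. So this subvariety is $B^-.vB^+$. By
definition, $\cP_w$ is the preimage of $B^+.wB^+$.
\end{proof}

\section{$T$-orbits of symplectic leaves in $\Mmn$}

It remains to check that the sets $\cP_w$ pass the test of Lemma
\ref{criterion}.

\begin{proposition}\label{tangent}
If $x\in\cP_w$, then $T_x\cP_w=T_x\cL_x+\ft.x$.
\end{proposition}

\begin{proof}
By \eqref{pullback} and (B2), a matrix $y$ lies in $T_x\cP_w$ if and only
if
\[
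\mat{0}{0}{y}{0}=p\,\Omega(x)-\Omega(x)\,q
\]
for some upper triangular $p$ and $q$. The general such pair can be
written as
\[
p=\mat{-J\alpha'J}{Ja'}{0}{\gamma},\qquad
q=\mat{\alpha}{aJ}{0}{-J\gamma'J},
\]
where $a,a'\in M_{n,m}$ are arbitrary, $\alpha\in M_{n,n}$ and
$\gamma\in M_{m,m}$ are upper triangular, and $\alpha'\in M_{n,n}$ and
$\gamma'\in M_{m,m}$ are lower triangular. Multiplying out,
\begin{equation}\label{second}
p\,\Omega(x)-\Omega(x)\,q=
\mat{J(a'x-\alpha-\alpha')}{J(a'-a)J}{\gamma x-x\alpha}{(\gamma+\gamma'-xa)J}.
\end{equation}
Hence $T_x\cP_w$ consists of the matrices $y=\gamma x-x\alpha$ obtained
from the solutions of
\[
a'=a,\qquad ax=\alpha+\alpha',\qquad xa=\gamma+\gamma'.
\]
When a square matrix $c$ is written as an upper triangular matrix plus a
lower triangular one, the possible upper summands are exactly $c_+$ plus
an arbitrary diagonal matrix. So $a$ may be chosen freely, and then
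$\alpha=(ax)_++e$ and $\gamma=(xa)_++d$ with $d$ and $e$ arbitrary
diagonal matrices. Thus $T_x\cP_w$ is the set of all
\[
y=\bigl((xa)_+\,x-x\,(ax)_+\bigr)+(dx-xe),
\]
which is $T_x\cL_x+\ft.x$ by Lemma \ref{hamiltonian}.
\end{proof}

\begin{theorem}\label{leaves}
The map $w\mapsto\cP_w$ is a bijection from $\{w\in S_N\mid w\ge v\}$ onto
the set of $T$-orbits of symplectic leaves in $\Mmn$.
\end{theorem}

\begin{proof}
By \S\ref{bruhatfacts} and Theorem \ref{geometry}(b),(c), the sets $\cP_w$
with $w\ge v$ partition $\Mmn$ into nonempty, $T$-stable, smooth,
irreducible, locally closed subvarieties. In the classical topology they
are connected complex submanifolds. They satisfy \eqref{span} by
Proposition \ref{tangent}, so Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem {\rm A}]
Part (b) is Theorem \ref{leaves}, and part (a) follows from it and Theorem
\ref{geometry}(c). Part (c) is Theorem \ref{geometry}(a),(b), and part (d)
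is Theorem \ref{geometry}(d).
\end{proof}

\end{document}
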